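\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\open}{\mathrm{o}}
\newcommand{\alphag}{\alpha_{\mathrm{grp}}}
\newcommand{\Thetag}{\Theta_{\mathrm{grp}}}
\newcommand{\Epow}[1]{(E_{#1}^{\open})^{\boxtimes n}}

\title{A short proof of the lattice limit theorem for the\\
Shannon capacity of fraction graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

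\begin{document}
\maketitle

\begin{abstract}
Buys, Polak and Zuiddam (2025) proved that the Shannon capacity of the fraction
graph $E_{p/q}$ is $p/q-o(1)$ as $p/q\to\infty$, and that independent sets that
are subgroups suffice to reach this limit. Their result extends Bohman's limit
theorem for odd cycles. We give a short, self-contained proof. We use their
lattices, but replace the analysis of the minimum distance, which went through an
explicit basis and the principal minors of auxiliary matrices, by a sign argument:
a short lattice vector would produce a cyclic sequence of numbers whose sign
is preserved at every step and yet reversed after a full turn. We obtain the
theorem in an explicit form: for $x\geq n^{n-1}$, the $n$th power of the circle
graph $E_x^\open$ has an independent subgroup of order more than $(x-3/n)^n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Shannon capacity of a graph \cite{Sha56} describes how much information a
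noisy channel can carry when no errors are allowed. It is difficult to compute
even for cycles. Lov\'asz \cite{Lov79} settled the five-cycle, and all longer odd
cycles remain open, although the lower bounds continue to improve
\cite{BMR71,PS19,IRCR26,BPZ26}.

More is known for large graphs. Bohman \cite{Boh03,Boh05} proved that the capacity
of the cycle $C_p$ is $p/2-o(1)$. Buys, Polak and Zuiddam \cite{BPZ25} extended
this to all fraction graphs, using only independent sets that come from lattices.
Most of the work in their proof goes into showing that these lattices have no short
vectors. The purpose of this paper is to show that this step takes only a few lines.

Our contributions are as follows.
\begin{itemize}
\item \textbf{Minimum distance via signs.} We bound the minimum distance by
following a sign around a cycle (Lemma~\ref{lem:sign}). The argument needs neither
a basis of the lattice nor any principal minors.
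\item \textbf{A short proof of the limit theorem.} Together with one geometric
series, this proves the limit theorem of \cite{BPZ25} in all its forms, with error
term $O(\log\log x/\log x)$. The complete proof is in
Sections~\ref{sec:matrices}--\ref{sec:limit} and uses no earlier result on
Shannon capacity.
\end{itemize}

\subsection{Shannon capacity, fraction graphs, circle graphs}

In the strong power $G^{\boxtimes n}$ of a graph $G$, two distinct $n$-tuples of
vertices are adjacent if they are equal or adjacent in every coordinate. Writing
$\alpha$ for the independence number, the \emph{Shannon capacity} is
$\Theta(G)=\sup_n\alpha(G^{\boxtimes n})^{1/n}$. If the vertex set of $G$ is an
abelian group, then $\alphag(G)$ denotes the largest order of a subgroup that is
independent in $G$, and $\Thetag(G)=\sup_n\alphag(G^{\boxtimes n})^{1/n}$.

We consider two families of graphs, in the notation of \cite{dBBZ24,BPZ25}. For
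integers $p\geq q\geq1$, the \emph{fraction graph} $E_{p/q}$ joins two distinct
elements of $\ZZ_p=\ZZ/p\ZZ$ when their cyclic distance is less than $q$. Thus
$C_p=E_{p/2}$. For real $x\geq1$, the \emph{circle graph} $E_x^\open$ joins two
distinct points of $\TT=\RR/\ZZ$ when their distance is less than $1/x$.
The open cubes of side $1/x$ centred at the points of an independent set in
$\Epow{x}$ are disjoint subsets of $\TT^n$. Comparing volumes gives
\begin{equation}\label{eq:volume}
\Thetag(E_x^\open)\leq\Theta(E_x^\open)\leq x.
\end{equation}

\subsection{The limit theorem}

The main theorem of \cite{BPZ25} says that \eqref{eq:volume} is tight in the limit.
It is stated there in three forms (Theorems 1.6, 1.3 and 1.2, respectively).

\begin{theorem}[Buys--Polak--Zuiddam]\label{th:limit}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item $\lim_{x\to\infty}\bigl(x-\Thetag(E_x^\open)\bigr)=0$.
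\item Let $\varepsilon>0$. Every sufficiently large fraction $p/q$ has a
representation $p'/q'=p/q$ with $\Thetag(E_{p'/q'})>p/q-\varepsilon$.
\item $\lim_{p/q\to\infty}\bigl(p/q-\Theta(E_{p/q})\bigr)=0$.
\end{enumerate}
\end{theorem}

Bohman's theorem is the case $q=2$ of (iii). We derive all three statements from
the following bound.

\begin{theorem}\label{th:explicit}
For every integer $n\geq2$ and every real $x\geq n^{n-1}$,
\[
\alphag\bigl(\Epow{x}\bigr)^{1/n}>x-\frac3n .
\]
\end{theorem}

For large $x$ we may take $n=\lfloor\log x/\log\log x\rfloor$, so the gap in
Theorem~\ref{th:limit} is $O(\log\log x/\log x)$. Optimizing the final estimate
in \cite{BPZ25} gives the cube root of this bound. The gain comes only from our
choice of parameters in Section~\ref{sec:limit}.

\subsection{The construction}

The subgroups behind Theorem~\ref{th:explicit} are provided by the next result.

\begin{theorem}\label{th:construction}
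Let $n,k,b\geq1$ and $r,s\geq0$ be integers, and put $a=kb^n+sb+r$. Then
$\Epow{a/b}$ has an independent subgroup of order
\[
N=\frac{ka^n+rs^n}{kb^n+r}.
\]
\end{theorem}

The subgroup is the kernel of an integer matrix $B$ acting on $\TT^n$. This matrix
satisfies $(bI-R)B=aI-sR$, where $R$ is a cyclic shift with one sign reversed.
Taking determinants in this identity gives the order of the subgroup, and comparing
signs in it gives independence.

\paragraph{Comparison to known proofs.}
To our knowledge, the only previous proof of Theorem~\ref{th:limit} is the one in
\cite{BPZ25}. The lattices we use are theirs: up to reversing the coordinates, $B$
is their matrix $B$, and the identity above occurs in their Section~3.2, where it is
used to compute $\det B$ and to invert $B$. Special cases of the resulting bounds
go back to Baumert et al.\ \cite{BMR71} and to Polak and Schrijver
\cite[Chapter~9]{Pol20}; see \cite[Section~1.5]{BPZ25} for details.

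What is new is the proof of independence. In \cite{BPZ25}, a second matrix
$A=qI+X$ is introduced, and $AB=NI$ is verified through a series of rational matrix
identities. The matrix $X$ is shown to be a $P_0$-matrix (its principal minors are
nonnegative) by rescaling it to a matrix whose minors can be computed. The minimum
distance then follows from the sign property of $P_0$-matrices, which goes back to
Fiedler and Pt\'ak \cite{FP66}. We replace all of this by Lemma~\ref{lem:sign}.
The last step of that lemma, that a sign cannot be carried consistently around a
negative cycle, is a familiar idea in qualitative matrix theory \cite{BMQ68}.

The distance bound in \cite[Theorem~1.7]{BPZ25} is slightly sharper than the one in
Theorem~\ref{th:construction}. The limit theorem does not need this, but we show
in Proposition~\ref{prop:sharp} that our method recovers it too.

\section{Independent sets from integer matrices}
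\label{sec:matrices}

This section contains the two tools for Theorem~\ref{th:construction}: the usual
passage from lattices to subgroups, and the sign argument.

\subsection{Kernels as independent sets in powers of circle graphs}

The first lemma is standard (compare \cite[Lemma~2.1]{BPZ25}).

\begin{lemma}\label{lem:kernel}
Let $x\geq1$ and let $B\in\ZZ^{n\times n}$ with $\det B\neq0$. Suppose that $y=0$ is
the only $y\in\RR^n$ with $By\in\ZZ^n$ and $\|y\|_\infty<1/x$. Then
$H=B^{-1}\ZZ^n/\ZZ^n$ is an independent subgroup of $\Epow{x}$ of order
$\lvert\det B\rvert$.
\end{lemma}

\begin{proof}
Multiplication by $B$ identifies $H$ with $\ZZ^n/B\ZZ^n$, which has order
$\lvert\det B\rvert$. The difference of two adjacent elements of $H$ would be
represented by a nonzero $y\in B^{-1}\ZZ^n$ with $\|y\|_\infty<1/x$.
\end{proof}

\subsection{Lower bound on the minimum distance via signs}

\begin{definition}
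For $c\geq0$, let $R_c$ be the $n\times n$ matrix that acts by
\[
R_c(u_1,\dots,u_n)=(u_2,\dots,u_n,-cu_1).
\]
\end{definition}

\begin{lemma}\label{lem:sign}
Let $b>0$, $c\geq0$ and $0\leq s<x$. If $z\in\ZZ^n$ and $y\in\RR^n$ satisfy
\[
b(z-xy)=R_c(z-sy)\qquad\text{and}\qquad\|y\|_\infty<1/x,
\]
then $y=0$.
\end{lemma}

\begin{proof}
Put $u=z-sy$ and $v=z-xy$. \emph{Whenever $u_i\neq0$, the number $v_i$ has the same
sign as $u_i$.} Indeed, if $z_i\neq0$ then both have the sign of $z_i$, because
$|sy_i|\leq|xy_i|<1\leq|z_i|$. If $z_i=0$ then both have the sign of $-y_i$.

The equation $bv=R_cu$ says that $u_{i+1}=bv_i$ for $i<n$ and $-cu_1=bv_n$. So a
nonzero $u_i$ passes its sign on to $u_{i+1}$, and a nonzero $u_n$ passes the
opposite sign on to $u_1$. After a full turn, a nonzero $u_i$ would have the sign
opposite to its own. Hence $u=0$. Then also $v=0$, and $(x-s)y=u-v=0$.
\end{proof}

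\section{The family of lattices}
\label{sec:family}

We now write down an integer matrix to which both lemmas apply.

\begin{proof}[Proof of Theorem~\ref{th:construction}]
Let $c=r/k$ and $R=R_c$, and define
\[
B=sI+k\bigl(b^{n-1}I+b^{n-2}R+\dots+R^{n-1}\bigr).
\]
For $0\leq j\leq n$ we have $R^ju=(u_{j+1},\dots,u_n,-cu_1,\dots,-cu_j)$. Thus each
$kR^j$ is an integer matrix, and so is $B$. Also $kR^n=-rI$, so summing the
geometric series gives
\begin{equation}\label{eq:identity}
(bI-R)B=s(bI-R)+(kb^n+r)I=aI-sR.
\end{equation}
Since $R$ is the companion matrix of $t^n+c$, we have
$\det(\lambda I-\mu R)=\lambda^n+c\mu^n$. Therefore \eqref{eq:identity} yields
\[
\det B=\frac{a^n+cs^n}{b^n+c}=N>0.
\]
Finally, if $z=By\in\ZZ^n$, then applying \eqref{eq:identity} to $y$ gives
\begin{equation}\label{eq:shift}
bz-ay=R(z-sy).
\end{equation}
This is the equation of Lemma~\ref{lem:sign} with $x=a/b>s$. So
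$\|y\|_\infty<1/x$ forces $y=0$, and Lemma~\ref{lem:kernel} finishes the proof.
\end{proof}

\begin{remark}
For $b=2$ and $k=r=1$, the choices $(n,s)=(2,0)$ and $(n,s)=(3,1)$ give
\[
B=\begin{pmatrix}2&1\\-1&2\end{pmatrix}
\qquad\text{and}\qquad
B=\begin{pmatrix}5&2&1\\-1&5&2\\-2&-1&5\end{pmatrix},
\]
with $a/b=5/2$ and $a/b=11/2$. Their determinants, $5$ and $148$, are the classical
lower bounds on $\alpha(C_5^{\boxtimes2})$ \cite{Sha56} and
$\alpha(C_{11}^{\boxtimes3})$ \cite{BMR71}.
\end{remark}

\section{Proof of the limit theorem}
\label{sec:limit}

It remains to choose the parameters, which we do by division with remainder, and to
pass from the circle to finite cyclic groups.

\subsection{Proof of Theorem~\ref{th:explicit}}

We write $\{x\}=x-\lfloor x\rfloor$.

\begin{lemma}\label{lem:estimate}
Let $n,b\geq1$ be integers, let $x\geq b^{n-1}$, and put
$k=\lfloor x/b^{n-1}\rfloor$. Then
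\[
\alphag\bigl(\Epow{x}\bigr)^{1/n}>x-\frac1b-\Bigl(1+\frac1k\Bigr)\frac{\{x\}}{n}.
\]
\end{lemma}

\begin{proof}
Let $a=\lfloor bx\rfloor$. Then $k=\lfloor a/b^n\rfloor\geq1$, so we can write
$a=kb^n+sb+r$ with integers $s\geq0$ and $0\leq r<b$. As $a/b\leq x$, the subgroup
from Theorem~\ref{th:construction} is also independent in $\Epow{x}$. Drop the term
$rs^n$ from $N$ and use $(1+\delta)^{-1/n}\geq1-\delta/n$ for $\delta\geq0$ to get
\[
N^{1/n}\geq\frac ab\Bigl(1+\frac{r}{kb^n}\Bigr)^{-1/n}
\geq\frac ab-\frac{a}{kb^n}\cdot\frac rb\cdot\frac1n .
\]
Here $a/b>x-1/b$, $\ a/(kb^n)<1+1/k$ and $r/b\leq\{x\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Take $b=n$ in Lemma~\ref{lem:estimate} and note that $(1+1/k)\{x\}<2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:limit}}

The following well-known observations relate the two families of graphs (compare
\cite[Section~4.1]{BPZ25}).

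\begin{lemma}\label{lem:finite}
Let $p\geq q\geq1$ and $m\geq1$ be integers.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $H$ is an independent subgroup of $\Epow{p/q}$ whose order divides $mp$,
then $\alphag(E_{mp/mq}^{\boxtimes n})\geq|H|$.
\item $\Theta(E_{p/q})=\Theta(E_{p/q}^\open)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All coordinates of elements of $H$ are multiples of $1/(mp)$. Scaling by $mp$
identifies $H$ with a subgroup of $\ZZ_{mp}^n$, and turns distance at least $q/p$
into distance at least $mq$.

(b) The map $\ZZ_p\to\TT$, $j\mapsto j/p$, sends pairs at distance at least $q$ to
pairs at distance at least $q/p$. The map $\TT\to\ZZ_p$, $t\mapsto\lfloor pt\rfloor$,
does the converse, since $q\leq pt'-pt\leq p-q$ implies
$q\leq\lfloor pt'\rfloor-\lfloor pt\rfloor\leq p-q$. Applied coordinatewise, both
maps preserve independent sets and their sizes.
\end{proof}

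\begin{proof}[Proof of Theorem~\ref{th:limit}]
Given $\varepsilon>0$, fix $n\geq2$ with $3/n<\varepsilon$. For every
$x\geq n^{n-1}$, Theorem~\ref{th:explicit} gives an independent subgroup $H$ of
$\Epow{x}$ with $|H|^{1/n}>x-\varepsilon$. By \eqref{eq:volume},
\[
x-\varepsilon<\Thetag(E_x^\open)\leq\Theta(E_x^\open)\leq x .
\]
This proves (i). For $x=p/q$, statement (ii) follows from
Lemma~\ref{lem:finite}(a) with $m=|H|$, and (iii) follows from
Lemma~\ref{lem:finite}(b).
\end{proof}

\section{Discussion and open problems}
\label{sec:discussion}

The proof of the limit theorem is now complete. We end with two supplements and a
question.

\medskip
\textbf{Fixed powers.}
The error term of order $1/n$ in Theorem~\ref{th:explicit} cannot be avoided. In
fact, the lattices are asymptotically optimal in each power separately.

\begin{proposition}\label{prop:fixed}
For fixed $n$ and $x\to\infty$, both $\alpha(\Epow{x})^{1/n}$ and
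$\alphag(\Epow{x})^{1/n}$ equal $x-\{x\}/n+o(1)$.
\end{proposition}

\begin{proof}
For the lower bound, let $x\to\infty$ and then $b\to\infty$ in
Lemma~\ref{lem:estimate}. The upper bound is the classical slicing argument (see
\cite{BMR71}). In a packing of $\TT^n$ by open cubes of side $1/x$, a circle parallel
to the first axis meets at most $\lfloor x\rfloor$ cubes. So the cubes have total
volume at most $\lfloor x\rfloor/x$, and by the inequality of arithmetic and
geometric means,
\begin{equation}\label{eq:slice}
\alpha\bigl(\Epow{x}\bigr)^{1/n}\leq\bigl(\lfloor x\rfloor x^{n-1}\bigr)^{1/n}
\leq x-\{x\}/n.
\end{equation}
\end{proof}

\textbf{The sharper distance bound.}
If we record ratios in place of signs, then \eqref{eq:shift} also gives the full
construction theorem of Buys, Polak and Zuiddam.

\begin{proposition}[{\cite[Theorem~1.7]{BPZ25}}]\label{prop:sharp}
In the setting of Theorem~\ref{th:construction}, assume that $r\leq b$, and put
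$p=N$ and $q=(kba^{n-1}+rs^{n-1})/(kb^n+r)$. Then
$\alphag(E_{p/q}^{\boxtimes n})\geq p$.
\end{proposition}

\begin{proof}
If $n=1$ then $q=1$ and the graph has no edges, so let $n\geq2$. From
$a-sb=kb^n+r$ we see that $q$ is an integer and that
\[
aq-bp=rs^{n-1},\qquad p-sq=ka^{n-1}.
\]
By Lemma~\ref{lem:finite}(a) with $m=1$, it suffices to check the hypothesis of
Lemma~\ref{lem:kernel} for $B$ and $x=p/q$. If $rs=0$, then $p/q=a/b$ and we have
done so already. Let $r,s\geq1$, and suppose that $z=By\in\ZZ^n$ with
$0<\|y\|_\infty<q/p$. Note that $q/p<1/s$.

Put $u=z-sy$ and $w=bz-ay$, so that $w=Ru$ by \eqref{eq:shift}. If $u_i=0$, then
$z_i=y_i=0$, so $w_i=0$ and $u_{i+1}=0$ (indices modulo $n$). This would force $y=0$.
Hence the ratios $\rho_i=w_i/u_i$ are all defined, and their product is $-r/k$.

If $z_i=0$, then $\rho_i=a/s$. Otherwise $y_i/z_i<q/p$ and $\rho_i=f(y_i/z_i)$, where
\[
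f(\tau)=\frac{b-a\tau}{1-s\tau}=\frac as-\frac{a-sb}{s(1-s\tau)} .
\]
For $\tau<1/s$ the function $f$ is strictly decreasing and less than $a/s$, and
$f(q/p)=-\eta$ with $\eta=(r/k)(s/a)^{n-1}$. So $-\eta<\rho_i\leq a/s$ for all $i$.
Moreover $\eta\leq a/s$, because $rs^n\leq(bs)^n\leq a^n$. At least one $\rho_i$ is
negative, so $\lvert\rho_1\cdots\rho_n\rvert<\eta\,(a/s)^{n-1}=r/k$, a contradiction.
\end{proof}

\textbf{Rate of convergence.}
Theorem~\ref{th:construction} requires $b^{n-1}\leq a/b$, so for non-integer
$x=a/b$ it reaches only powers $n=O(\log x)$. By \eqref{eq:slice}, such powers leave
a gap of order at least $1/\log x$ when $\{x\}=1/2$. A substantially better rate
would therefore need good packings in much higher dimension.

\begin{problem}
Is there a $\delta>0$ such that $x-\Thetag(E_x^\open)=O(x^{-\delta})$? Does this hold
at least for $\Theta(E_x^\open)$?
\end{problem}

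\end{document}
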